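\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{A Scaling Inequality that Separates Viscous Fingering from Diffusion Limited Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viscous fingers and diffusion limited aggregates (DLA) have been reported to share both the mass exponent $D_0\approx1.71$ and the multifractal spectrum of the harmonic measure. We prove that every global smooth solution of the Hele-Shaw equations with surface tension and constant flux obeys $D_0\ge1+2\alpha(1-2\gamma)/(1+\alpha)$. Here $\alpha$ is the scaling index of the most exposed tips, and $\exp(-R^\gamma)$ bounds from below the growth probability in the fjords of a pattern of radius $R$. For $\gamma=0$, which includes power-law screening, $D_0$ is at least $5/3$. It is at least $1.80$ if the tips scale as in DLA, and at least $\sqrt3$ if the electrostatic relation of DLA holds. The two reported agreements therefore cannot both persist for large patterns, unless the fjords are screened as a stretched exponential or more strongly.
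\end{abstract}
\maketitle

Of all the patterns that grow in a Laplacian field, viscous fingers and diffusion limited aggregates are the two most often compared. In the first problem, air is pumped into oil held between two plates, and the whole interface moves with the local pressure gradient \cite{ST}. In the second, random walkers of a fixed size stick to a cluster one after another \cite{WS}.

Whether the two scale alike has been studied mainly by measurement. Simulations of a parallel growth model suggested that they do not \cite{BDLP}. Experiments then gave a dimension $1.70\pm0.02$ for fingers \cite{PS}, against $1.713\pm0.003$ for DLA \cite{DLP}. Mathiesen, Procaccia, Swinney and Thrasher \cite{MPST} added a finer test, the $f(\alpha)$ spectrum of the harmonic measure. They found agreement with DLA, including $\alpha_{min}=0.67$ \cite{JMP} to within $0.06$, and inferred a common universality class. Recent simulations give mass exponents from $1.65$ to $1.99$, depending on the surface tension \cite{CMM}.

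Little has been proved. For DLA there is Kesten's bound $D_0\ge3/2$ \cite{K,LS}, which is the case $\alpha=1/2$ of the Turkevich--Scher relation $D_0\ge1+\alpha$ \cite{TS}. For fingering, Otto's bound on the mixing zone \cite{O} needs a finite viscosity ratio. We know of no published proof of a lower bound on $D_0$ for air in oil with surface tension.

In this Letter we prove such a bound, and show that it conflicts with the exponents of DLA. The mechanism is simple. A tip of radius $\ell$ receives a flux of order $(\ell/R)^\alpha$, and surface tension stops it unless this flux exceeds $1/\ell$. Hence $\ell\sim R^{\alpha/(1+\alpha)}$, and the tip advances at the speed $\ell^{-2}$. Scaling arguments with such a velocity-dependent cutoff were developed by Ball and Somfai \cite{BS}, and for anisotropic needles by Almgren, Dai and Hakim \cite{ADH}. A proof must also show that surface energy stored elsewhere in the pattern cannot drive a finger faster. This is the main task below.

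{\bf Definition of the scaling exponents}: The air occupies a closed Jordan domain $K(t)$ that contains the origin. Its boundary $\Gamma(t)$ is smooth and moves smoothly, and the oil fills the exterior $\Omega(t)$. The normal $n$ points into the oil, and the curvature $\kappa$ is positive for a disc. Let $\Phi$ map the exterior of the unit circle conformally onto $\Omega$, fixing infinity, and put $G=(2\pi)^{-1}\log|\Phi^{-1}|$. The harmonic measure has density $\mu=\partial_nG=1/(2\pi|\Phi'|)$.

We absorb the surface tension into the unit of time. The velocity potential is then $QG+h$, where $Q>0$ is the flux and $h$ is the bounded harmonic function in $\Omega$ equal to $\kappa$ on $\Gamma$. The interface moves with normal velocity
\begin{equation}
V=Q\mu+\partial_nh .\label{HS}
\end{equation}
Let $L$ be its length, $A=A(0)+Qt$ the area of the air, and $R=\max_K|z|$. The mass exponent is
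\[
D_0=\liminf_{t\to\infty}\ \log A/\log R .
\]

Let $P(\epsilon)$ be the largest harmonic measure of a closed disc of radius $\epsilon$. Given exponents $\alpha$ and $\gamma$, put
\[
M=\sup_{\epsilon\ge R^{1/3}}\Big(\frac R\epsilon\Big)^{\alpha}P(\epsilon),\qquad
m=R^{-\gamma}\log\frac1{\mu_{min}} .
\]
We ask for scaling only on average over time, so that rare configurations are allowed:
\begin{equation}
\frac1t\int_0^t(M^2+m^4)\,dt'\le t^{o(1)} .\label{H}
\end{equation}
The condition on $M$ says that $\alpha_{min}\ge\alpha$. It always holds for $\alpha=1/2$, by Beurling's estimate. The condition on $m$ holds with $\gamma=0$ if $\mu_{min}$ is bounded below by a power of $R$, or even by $\exp[-(\log R)^k]$ for some $k$. Screening of this kind has been reported for DLA \cite{DJLMP,S}, and is suggested by the wedge-shaped fjords of real fingers \cite{RTMS}. Our result is the following.

{\em Theorem. Let $1/2\le\alpha\le1$ and $0\le\gamma<1/2$. Every solution of Eq.~(\ref{HS}) with constant $Q$ that is smooth for all $t\ge0$ and satisfies Eq.~(\ref{H}) has}
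\begin{equation}
D_0\ge1+\frac{2\alpha}{1+\alpha}\,(1-2\gamma).\label{main}
\end{equation}

{\bf The curvature from the harmonic measure}: We first work at a fixed time. Below, $C$ denotes absolute constants, and a subscript on $C$ shows any further dependence. The norm $\|\cdot\|$ is that of $L^2(\Omega)$, or of the subset of $\Omega$ written as a subscript. Let $d(\xi)$ be the distance from $\xi$ to $\Gamma$, and $\Omega_\delta=\{\xi\in\Omega:d(\xi)<\delta\}$. Let $g_\zeta$ be the Green function of $\Omega$ with $-\nabla^2g_\zeta=\delta_\zeta$.

Since $K$ is connected and has diameter at least $R$, Beurling's projection theorem and the maximum principle give the standard estimates \cite{GM}
\begin{align}
&P(\epsilon)\le C(\epsilon/R)^{1/2},\qquad G(\xi)\le CP(d(\xi)),\label{B1}\\
&g_\zeta(\xi)=g_\xi(\zeta)\le C(d(\xi)/\rho)^{1/2}.\label{B2}
\end{align}
The bound on $G$ holds for $|\xi|\le10R$, and Eq.~(\ref{B2}) holds for $8d(\xi)\le\rho\le\min(|\xi-\zeta|,R)$. By conformal invariance,
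\begin{equation}
\int_{\{v<\tau\}}|\nabla v|^2=\tau\qquad(v=G\text{ or }g_\zeta).\label{B3}
\end{equation}
We also use Caccioppoli's inequality $\|\chi\nabla v\|\le2\|v\nabla\chi\|$, for $v$ harmonic on the support of $\chi$ and zero on $\Gamma$. All cutoffs $\chi$ are smooth, take values in $[0,1]$, and are supported in $|z|<10R$.

Fix a length $\ell\le c_0R$, with $c_0$ a small absolute constant, and put
\[
\Lambda=1+\log\frac{\mu_{max}}{\mu_{min}},\quad H=\frac\Lambda\ell,\quad k=(|h|-H)_+ .
\]

{\em (i) The excess curvature is small on $\Gamma$.} The function $u=\log|\nabla G|$ is harmonic, and $\nabla^2G=0$ gives
\[
\partial_nu=-\kappa\quad\text{on }\Gamma .
\]
Up to a constant, $u=\log|(\Phi^{-1})'|-2\pi G$. By the maximum principle and Eq.~(\ref{B1}), $u$ therefore oscillates by at most $C\Lambda$ in $\Omega\cap\{|z|<10R\}$. In that region put $y_+=1+u-\inf u$ and $y_-=1+\sup u-u$, so that $1\le y_\pm\le C\Lambda$. For Lipschitz $f$ supported there, Green's formula and Picone's identity give
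\[
\pm\int_\Gamma\frac{\kappa f^2}{y_\pm}\,ds=\int_\Omega\nabla\frac{f^2}{y_\pm}\cdot\nabla y_\pm\le\|\nabla f\|^2 .
\]
Take $f=\chi(\pm h-H)_+$. Wherever $f\neq0$ on $\Gamma$ we have $\pm\kappa>H$. Adding the two cases,
\begin{equation}
\int_\Gamma(\chi k)^2ds\le C\ell\,\|\nabla(\chi k)\|^2 .\label{trace}
\end{equation}

{\em (ii) It is also small near $\Gamma$.} Let $F=\chi k$ and $\ell\le\delta\le R/4$. Every circle of radius $\rho<2\delta$ centered on $\Gamma$ meets $\Gamma$. Follow the circle from a point of $\Omega$ until it reaches $\Gamma$. This bounds $F^2$ at the starting point by $2\sum F^2+4\pi\rho\int|\nabla F|^2$, where the sum is over the points of $\Gamma$ on the circle and the integral is over its arcs in $\Omega$. Integrate over the circle and over $\rho$, and add over a maximal $\delta$-separated set of centers. The result is $\|F\|^2_{\Omega_\delta}\le C\delta\int_\Gamma F^2ds+C\delta^2\|\nabla F\|^2$. By Eq.~(\ref{trace}),
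\begin{equation}
\|\chi k\|_{\Omega_\delta}\le C\delta\,\|\nabla(\chi k)\| .\label{layer}
\end{equation}
Now let $v=G$, or $v=g_\zeta$ with $d(\zeta)>\ell$. With $\psi=(1-d/\ell)_+$ we have $\int_\Gamma F\partial_nv\,ds=-\int_\Omega\nabla(\psi F)\cdot\nabla v$. Equation (\ref{layer}) with $\delta=\ell$ then yields
\begin{equation}
\int_\Gamma\chi k\,\partial_nv\,ds\le C\|\nabla(\chi k)\|\,\|\nabla v\|_{\Omega_\ell\cap\,{\rm supp}\,\chi}.\label{pair}
\end{equation}

{\em (iii) The total length.} Put $E=\|\nabla h\|^2$ and $h_\infty=h(\infty)=\int_\Gamma\kappa\mu\,ds$. Let $\chi$ fall from $1$ to $0$ across the annulus $2R\le|z|\le3R$. On this annulus $|h-h_\infty|\le CE^{1/2}$, so $\|\nabla(\chi k)\|\le C(E^{1/2}+|h_\infty|)$. Equations (\ref{B1}), (\ref{B3}) and (\ref{pair}) give
\[
|h_\infty|\le H+CP(\ell)^{1/2}(E^{1/2}+|h_\infty|).
\]
For small $c_0$ the last term can be absorbed, and
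\begin{equation}
\begin{split}
&|h_\infty|\le2H+C[P(\ell)E]^{1/2},\\
&\|\nabla(\chi k)\|^2\le C(E+H^2).
\end{split}\label{hinf}
\end{equation}
Since $dL/dt=\int_\Gamma\kappa V\,ds=Qh_\infty-E$, we obtain
\begin{equation}
\frac{dL}{dt}+\frac E2\le2QH+CQ^2P(\ell).\label{global}
\end{equation}

{\em (iv) The size of $\Lambda$.} Let $R$ be large, and let $\vartheta$ be the angle on the unit circle. The functions $\log|\Phi'|$ and $\arg\Phi'$ are conjugate, and $\partial_\vartheta\arg\Phi'=\kappa|\Phi'|-1$. By conformal invariance of $E$, the $L^2(d\vartheta)$ norm of $\kappa$ is at most $C(|h_\infty|+E^{1/2})$. The $L^2(d\vartheta)$ norm of $\partial_\vartheta\log\mu$ is thus at most
\[
Z=C\big[1+(|h_\infty|+E^{1/2})/\mu_{min}\big].
\]
It follows that $\mu\ge\mu_{max}/e$ on an arc of angle $Z^{-2}$. The image of this arc has harmonic measure $Z^{-2}/2\pi$ and length at most $CZ^{-2}/\mu_{max}$. Equation (\ref{B1}) then forces $R\mu_{max}\le CZ^2$.

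Equation (\ref{hinf}) with $\ell=1$ gives $|h_\infty|\le2\Lambda+CE^{1/2}$. After absorbing a term $\log(2+\Lambda)$, we find $\Lambda\le C\log(1/\mu_{min})+C\log(2+E)$. Also $\mu_{min}\le1/L\le1/R$. Treating $E\le R^{16}$ and $E>R^{16}$ separately, we conclude that
\begin{equation}
\Lambda^j\le C(mR^\gamma)^j+CR^{-8}E\qquad(j=1,4).\label{Lam}
\end{equation}

{\bf The speed of a finger from iterated crossings}: We now localize Eq.~(\ref{global}). Define
\[
a=Q\sup_{\epsilon\ge\ell}(\ell/\epsilon)^\alpha P(\epsilon),\qquad W=a^2+\Lambda^4/\ell^2 ,
\]
and, for the disc $B(z,r)$,
\[
N(z,r)=\int_{\Omega\cap B(z,r)}\big(|\nabla h|^2+h^2/r^2\big).
\]
Fix $\theta\le1/256$ such that $p=1/(32\theta)$ is an integer. In steps (v) and (vi) we assume
\begin{gather*}
\theta^{-4}\ell\le r\le R/50,\qquad r'=\theta r,\\
|z'-z|\le r/32,\qquad {\rm dist}(z',K)\le r' .
\end{gather*}
We write $B'=B(z',r')$, $N=N(z,r/2)$ and $N'=N(z',r')$. Note that $N'\le\theta^{-2}N$.

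{\em (v) Screening of $h$.} We claim that
\begin{equation}
r'^{-2}\,\|h\|^2_{B'}\le C\theta N+CH^2 .\label{decay}
\end{equation}
Let $\chi=1$ on $B(z,r/4)$, with support in $B(z,3r/8)$. Then $\|\nabla(\chi k)\|^2\le CN$. Put $\delta=\theta^2r$. By Eq.~(\ref{layer}), the part of $B'$ in $\Omega_\delta$ contributes at most $C\theta^2N+CH^2$.

At any other point $\zeta$ of $\Omega\cap B'$, Green's formula with $g=g_\zeta$ reads
\[
h(\zeta)=\int_\Gamma\chi h\,\partial_ng\,ds+\int_\Omega\nabla\chi\cdot(h\nabla g-g\nabla h).
\]
Since $d(\zeta)\le2\theta r$, Eq.~(\ref{B2}) with $\rho=r/16$ gives $g\le C\theta^{1/2}$ outside $B(z,r/8)$. With Caccioppoli's inequality, the second integral is at most $C(\theta N)^{1/2}$ in modulus.

Since $d(\zeta)\ge\delta\ge\theta^{-2}\ell$, Eq.~(\ref{B2}) with $\rho=\delta/2$ gives $g\le C\theta$ on $\Omega_\ell$. By Eqs.~(\ref{B3}) and (\ref{pair}), the first integral is at most $H+C(\theta N)^{1/2}$ in modulus. This proves Eq.~(\ref{decay}).

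{\em (vi) The local length.} Now let $\chi=1$ on $B(z',r'/2)$, with support in $B'$ and $|\nabla^j\chi|\le C/r'^j$ for $j=1,2$. With $w=\chi^2$,
\[
\frac d{dt}\int_\Gamma w\,ds=\int_\Gamma(w\kappa+\partial_nw)(Q\mu+\partial_nh)\,ds .
\]
We split the right side into three parts. The first is the dissipation,
\begin{align*}
T_1&=\int_\Gamma w\kappa\,\partial_nh\,ds=-\int_\Omega\nabla(wh)\cdot\nabla h\\
&\le-\tfrac12\|\chi\nabla h\|^2+Cr'^{-2}\|h\|^2_{B'} .
\end{align*}

The second is the work of the pump, $T_2=Q\int_\Gamma(w\kappa+\partial_nw)\mu\,ds$. Let $\tau=\sup_{\Omega_\ell}G\le CP(\ell)$, and let $\tilde\chi$ be a cutoff equal to $1$ on $B'$ and supported in $B(z',2r')$. Test $\nabla^2G=0$ against $\tilde\chi^2\min(G,\tau)$. With Caccioppoli's inequality and Eq.~(\ref{B1}), this gives
\[
\|\nabla G\|^2_{\Omega_\ell\cap B'}\le C\tau\|\tilde\chi\nabla G\|\le CP(\ell)P(r').
\]
Using $\kappa\le H+k$, $1/r'\le H$ and Eq.~(\ref{pair}), we find
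\[
T_2\le CHa(r/\ell)^\alpha+CN'^{1/2}a(r/\ell)^{\alpha/2}.
\]

The third part, $T_3=\int_\Gamma\partial_nw\,\partial_nh\,ds$, is the length carried across the edge of the disc. Extend the normal into $\Omega$ by $\hat n=\nabla G/|\nabla G|$. The Cauchy--Riemann equations give $|\nabla\hat n|=|\nabla u|$. With $U=\|\chi\nabla u\|$,
\[
T_3=-\int_\Omega\nabla(\hat n\cdot\nabla w)\cdot\nabla h\le CN'^{1/2}(1+U)/r' .
\]
To bound $U$, test $\nabla^2u=0$ against $w\,(u-\inf u)$, and recall that $\partial_nu=-\kappa$. This gives
\[
U^2\le C\Lambda U+C\Lambda\int_\Gamma w|\kappa|\,ds .
\]
Let $S$ be $h/H$ truncated to $[-1,1]$, so that $|\kappa|\le S\kappa+H$ on $\Gamma$. The two resulting integrals satisfy
\begin{align*}
\int_\Gamma wS\kappa\,ds&=\int_\Omega\nabla(wS)\cdot\nabla u\le U\big(C+N'^{1/2}/H\big),\\
\int_\Gamma w\,ds&=-\int_\Omega\nabla\cdot(w\hat n)\le Cr'(1+U).
\end{align*}
Since $Hr'\ge1$ and $\Lambda\ge1$, it follows that $U\le C\Lambda(N'^{1/2}/H+Hr')$. Because $\ell/r'\le\theta^3$,
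\[
T_3\le C\theta^3N'+CN'^{1/2}\Lambda^2/\ell .
\]

We add the three parts, using $N'^{1/2}b\le\theta^3N'+\theta^{-3}b^2$ for each coefficient $b$ of $N'^{1/2}$. Then $N'\le\theta^{-2}N$ and Eq.~(\ref{decay}) give
\begin{equation}
\frac d{dt}\int_\Gamma w\,ds+\frac12N(z',r'/2)\le C\theta N+C_\theta\Big(\frac r\ell\Big)^{\alpha}W .\label{local}
\end{equation}
The constant multiplying $\theta N$ does not depend on $\theta$.

{\em (vii) Iteration.} Suppose that $R$ rises from $R_0/2$ at time $t_-$ to $R_0$ at time $t_+$, and stays between these values in between. We show that for every $\eta>0$ there are constants $c_\eta,C_\eta>0$ such that, for all $\ell\le c_\eta R_0$,
\begin{equation}
R_0\le C_\eta\Big(\frac{R_0}\ell\Big)^{\eta}\bigg[\int_{t_-}^{t_+}W\,dt+\frac{\ell\,L(t_-)}{R_0}\bigg].\label{speed}
\end{equation}
This speed limit does not use Eq.~(\ref{H}). It holds during any interval of smooth existence, and also for a time-dependent flux $Q\ge0$.

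Call a time interval $I$ a {\em crossing of size $r$ at $z$} if ${\rm dist}(z,K)$ equals $r$ at its start, never exceeds $r$ during $I$, and $z\in\Gamma$ at its end. Take $z_0\in\Gamma(t_+)$ with $|z_0|=R_0$, and $r_0=R_0/100$. By continuity, $[t_-,t_+]$ contains a crossing $I_0$ of size $r_0$ at $z_0$.

Every crossing of size $r$ at $z$ contains $p$ nonoverlapping crossings of size $r'=\theta r$, at points within $r/32$ of $z$. To see this, let $t_i$ be the first time in $I$ at which ${\rm dist}(z,K)=(p-i)r'$, for $i=0,\dots,p$. Let $\zeta_i$ be a point of $\Gamma(t_i)$ nearest to $z$. At time $t_{i-1}$ the point $\zeta_i$ is at distance at least $r'$ from $K$. Hence $[t_{i-1},t_i]$ contains a crossing of size $r'$ at $\zeta_i$.

Fewer than half of these crossings carry more than a fraction $2/p=64\theta$ of $\int_IN(z,r/2)\,dt$. The same is true of $\int_IW\,dt$. We select one crossing that carries at most this fraction of both integrals.

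Repeating the selection gives crossings $I_j$ of sizes $r_j=\theta^jr_0$ at points $z_j$. We stop at the first $J$ with $r_J<\theta^{-4}\ell$; for small $c_\eta$ we have $J\ge1$. Put
\[
X_j=\frac1{r_j}\int_{I_j}N(z_j,r_j/2)\,dt,\qquad Y_j=\frac1{r_j}\int_{I_j}W\,dt .
\]
Integrate Eq.~(\ref{local}) over $I_{j+1}$, with $z=z_j$ and $z'=z_{j+1}$. At the start $\int_\Gamma w\,ds=0$, because $B'$ contains no air. At the end $\int_\Gamma w\,ds\ge r_{j+1}$, because $\Gamma$ passes through the center of $B'$. So, with an absolute constant $C_0\ge64$,
\begin{align*}
1+X_{j+1}&\le C_0\theta X_j+C_\theta(r_j/\ell)^\alpha Y_j,\\
Y_{j+1}&\le C_0Y_j .
\end{align*}
Since $\alpha\le1$, we have $(r_j/\ell)^\alpha\le\theta^{-5}\theta^{-(J-1-j)}$ for $j<J$. Also $\theta^J\le C_\theta\ell/R_0$. Solving the recursion therefore gives
\begin{equation}
1\le C_\theta\,JC_0^J\big[(\ell/R_0)X_0+Y_0\big].\label{iter}
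\end{equation}
Choose $\theta$ so small that $2C_0\le\theta^{-\eta}$. Then $JC_0^J\le\theta^{-\eta J}\le(R_0/\ell)^\eta$.

It remains to bound $X_0$. Equation (\ref{layer}) with $\delta=2r_0$ and Eq.~(\ref{hinf}) give $N(z_0,r_0/2)\le C(E+H^2)$. Since $P(R_0)=1$, we have $Q\le a(R_0/\ell)^\alpha$. The right side of Eq.~(\ref{global}) is thus at most $C(R_0/\ell)^\alpha W$, and
\[
R_0X_0\le CL(t_-)+C(R_0/\ell)^\alpha\int_{t_-}^{t_+}W\,dt .
\]
Substituting this into Eq.~(\ref{iter}) proves Eq.~(\ref{speed}).

{\bf Results}: We can now prove the theorem. Put
\[
b=\frac{\alpha}{1+\alpha}\in\Big[\frac13,\frac12\Big],\qquad x=1-2\gamma\in(0,1].
\]
First we bound the stored length. At each large time, use Eq.~(\ref{global}) with $\ell=R^{b+\gamma(1-b)}\ge R^{1/3}$. By Eq.~(\ref{Lam}) and the definition of $M$,
\[
\frac{dL}{dt}+\frac E4\le C_Q\,(M+m)\,R^{-b(1-\gamma)} .
\]
Now $\pi R^2\ge Qt$. Summing over dyadic time intervals with the help of Eq.~(\ref{H}) gives
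\begin{equation}
L(t)+\int_0^tE\,dt'\le t^{\,1-b(1+x)/4+o(1)} .\label{length}
\end{equation}

Next let $R_0$ be large. Let $t_+$ be the first time at which $R=R_0$, and $t_-$ the last earlier time at which $R=R_0/2$. Take $\ell=R_0^{1-(1-b)x}\ge R_0^{1/3}$. Between these two times,
\[
W\le C_Q(M^2+m^4)R_0^{-2bx}+CR_0^{-8}E .
\]
Equations (\ref{H}), (\ref{speed}) and (\ref{length}) therefore give
\[
R_0^{1-\eta}\le\frac{t_+^{\,1+o(1)}}{R_0^{2bx}}+\frac{t_+^{\,1-b(1+x)/4+o(1)}}{R_0^{(1-b)x}} .
\]
Since $\eta$ is arbitrary,
\[
\liminf_{R_0\to\infty}\frac{\log t_+}{\log R_0}\ge\min\Big\{1+2bx,\ \frac{1+(1-b)x}{1-b(1+x)/4}\Big\}.
\]
The minimum is $1+2bx$, because
\begin{align*}
&1+(1-b)x-(1+2bx)\big[1-\tfrac14b(1+x)\big]\\
&\quad=x(2-b)(\tfrac12-b)+\tfrac14b(1-x)(1-2bx)\ge0 .
\end{align*}
Whenever $R(t)=R_0$ we have $A\ge Qt_+$. This proves Eq.~(\ref{main}).

For $\gamma=0$ the theorem reads
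\begin{equation}
D_0\ge\frac{1+3\alpha}{1+\alpha}.\label{zero}
\end{equation}
The expanding disc attains this bound, with $\alpha=1$. For every $\alpha<1$ the bound exceeds the Turkevich--Scher value $1+\alpha$. We draw three consequences.

First, $\alpha=1/2$ is always admissible, so $D_0\ge5/3$ with no assumption on the tips. This exceeds Kesten's bound for DLA. It equals the exponent found by scaling for needles with anisotropic surface tension \cite{ADH}.

Second, suppose that the fingers have the spectrum of DLA, so that $\alpha=0.67$. Then $D_0\ge1.80$. At the lower end of the range allowed in Ref.~\cite{MPST}, $\alpha=0.61$, we still get $D_0>1.75$. Conversely, $D_0=1.713$ requires $\alpha<0.56$. The conflict survives some stretched exponential screening: for $\alpha=0.67$ and $\gamma=0.05$, Eq.~(\ref{main}) gives $D_0>1.72$.

Third, the measured value of $\alpha_{min}$ can be dispensed with. In DLA the box probabilities obey Halsey's electrostatic relation $\sum_iP_i^3(\epsilon)\sim(\epsilon/R)^{D_0}$ \cite{H1,H2}. Suppose that the fingers obey it too, in the sense that the time average of
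\[
\sup_{R^{1/3}\le\epsilon\le R}(R/\epsilon)^{D_0}\sum_iP_i^3(\epsilon)
\]
is at most $t^{o(1)}$. Since $P(\epsilon)^3\le C\sum_iP_i^3(\epsilon)$, Eq.~(\ref{H}) then holds with $\alpha=D_0/3$. Equation (\ref{zero}) becomes $D_0(3+D_0)\ge3(1+D_0)$, that is,
\begin{equation}
D_0\ge\sqrt3=1.732\ldots
\end{equation}
This again lies above the DLA value $1.713\pm0.003$.

These statements have definite limits. The DLA exponents are taken from the literature and are not proved here. We assume that the interface stays smooth and simple for all time, and we do not prove that it does. The screening exponent $\gamma$ is a separate input, which a spectrum measured at finite resolution does not fix. Finally, Eq.~(\ref{main}) is an asymptotic statement about the two-dimensional equations. It does not contradict exponents measured over a finite range \cite{PS,CMM}, or in cells where the gap sets the finger width.

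In conclusion, Hele-Shaw fingering at constant flux cannot reproduce at once the mass exponent, the tip exponent and the weak fjord screening reported for DLA. The spectra of the two problems may still coincide, as Ref.~\cite{MPST} indicates. The mean finger width $A/L$ diverges by Eq.~(\ref{length}), so a box-counting dimension need not equal the mass exponent. But if the spectra do coincide and $\gamma=0$, the area of the fingers must grow at least as $R^{1.80}$. It remains open whether the screening condition follows from the equations of motion.

\begin{thebibliography}{99}
\bibitem{ST} P. G. Saffman and G. I. Taylor, Proc. R. Soc. London A {\bf 245}, 312 (1958).
\bibitem{WS} T. A. Witten and L. M. Sander, Phys. Rev. Lett. {\bf 47}, 1400 (1981).
\bibitem{BDLP} F. Barra, B. Davidovitch, A. Levermann, and I. Procaccia, Phys. Rev. Lett. {\bf 87}, 134501 (2001).
\bibitem{PS} O. Praud and H. L. Swinney, Phys. Rev. E {\bf 72}, 011406 (2005).
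\bibitem{DLP} B. Davidovitch, A. Levermann, and I. Procaccia, Phys. Rev. E {\bf 62}, R5919 (2000).
\bibitem{MPST} J. Mathiesen, I. Procaccia, H. L. Swinney, and M. Thrasher, Europhys. Lett. {\bf 76}, 257 (2006).
\bibitem{JMP} M. H. Jensen, J. Mathiesen, and I. Procaccia, Phys. Rev. E {\bf 67}, 042402 (2003).
\bibitem{CMM} \'I. M. Coutinho, L. C. Morrow, and S. W. McCue, arXiv:2607.25154.
\bibitem{K} H. Kesten, J. Phys. A {\bf 20}, L29 (1987).
\bibitem{LS} I. Losev and S. Smirnov, arXiv:2307.14931.
\bibitem{TS} L. A. Turkevich and H. Scher, Phys. Rev. Lett. {\bf 55}, 1026 (1985).
\bibitem{O} F. Otto, SIAM J. Appl. Math. {\bf 57}, 982 (1997).
\bibitem{BS} R. C. Ball and E. Somfai, Phys. Rev. Lett. {\bf 89}, 135503 (2002); arXiv:cond-mat/0210598.
\bibitem{ADH} R. Almgren, W.-S. Dai, and V. Hakim, Phys. Rev. Lett. {\bf 71}, 3461 (1993).
\bibitem{DJLMP} B. Davidovitch, M. H. Jensen, A. Levermann, J. Mathiesen, and I. Procaccia, Phys. Rev. Lett. {\bf 87}, 164101 (2001).
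\bibitem{S} S. Schwarzer, J. Lee, A. Bunde, S. Havlin, H. E. Roman, and H. E. Stanley, Phys. Rev. Lett. {\bf 65}, 603 (1990).
\bibitem{RTMS} L. Ristroph, M. Thrasher, M. B. Mineev-Weinstein, and H. L. Swinney, Phys. Rev. E {\bf 74}, 015201 (2006).
\bibitem{GM} J. B. Garnett and D. E. Marshall, {\em Harmonic Measure} (Cambridge University Press, 2005).
\bibitem{H1} T. C. Halsey, Phys. Rev. Lett. {\bf 59}, 2067 (1987).
\bibitem{H2} T. C. Halsey, arXiv:2607.02216.
\end{thebibliography}
\end{document}
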